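\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\irr}{\mathfrak{irr}}
\newcommand{\CO}{\operatorname{CO}}
\newcommand{\rest}{{\upharpoonright}}

\title[On witnesses of nonhomogeneity]{On witnesses of nonhomogeneity\\ in extremally disconnected compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frol\'ik proved that no infinite extremally disconnected compact space is homogeneous, but his proof yields no simple topological property that tells two points apart. For ccc spaces of weight continuum the problem of finding one has remained open. We solve it in ZFC, with a single property that works in every infinite compact $F$-space: some points are accumulation points of a countable discrete set of points of character at least $\cont$, and densely many are not. This follows from a dichotomy: every non-empty open subset of a compact $F$-space contains a discretely untouchable point or a point of character less than $\cont$. As a corollary, Simon's conjecture that discretely untouchable points always exist holds whenever the ultrafilter number or the irresolvability number equals $\cont$.
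\end{abstract}

\maketitle

\section*{Introduction}

A space may be known to be nonhomogeneous without anyone being able to say how its points differ. Frol\'ik's theorem that no infinite extremally disconnected compact space is homogeneous \cite{F71} is a classical instance. What is missing is a \emph{witness of nonhomogeneity}, that is, a simple topological property which some points have and others lack. An argument that produces one is what van Douwen called an honest proof (see \cite{BR23}). For $\beta\omega\setminus\omega$ such a proof was found by Kunen \cite{K80}. The aim of this paper is to give one, in ZFC, for all infinite extremally disconnected compact spaces, and indeed for all infinite compact $F$-spaces.

A point $p$ of a space $X$ is a \emph{weak $P$-point} if it lies in the closure of no countable subset of $X\setminus\{p\}$. It is \emph{discretely untouchable} if it lies in the closure of no countable discrete subset of $X\setminus\{p\}$. We shall call $p$ \emph{nearly untouchable} if it lies in the closure of no countable discrete subset of $X\setminus\{p\}$ all of whose points have character at least $\cont$ in $X$.

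Dow and van Mill \cite{DvM80,D82,vM82} found weak $P$-points in the compact $F$-spaces that are nowhere ccc, or ccc and of weight greater than $\cont$. This leaves the extremally disconnected ccc spaces of weight $\cont$. These may be separable, so weak $P$-points cannot serve, and Simon's conjecture is that discretely untouchable points do (see \cite{S90,BS91}). Balcar and Simon \cite{BS91} connected this question with the least $\pi$-character of a point and obtained such points under additional hypotheses. Van Mill \cite{vM82} obtained them under Martin's Axiom, and Star\'y \cite{St15} under $\mathfrak d=\cont$. As recorded in \cite[Section~4]{St15}, no witness of nonhomogeneity had been described in ZFC for this remaining class.

We prove that the nearly untouchable points of an infinite compact $F$-space form a dense proper subset. The method is to work modulo the sets that are nowhere dense as seen from a small subalgebra $C$ of the algebra of clopen sets. The subalgebra is constructed in Section~2. In Section~3 we find a point that avoids all countable sets which are nowhere dense for $C$. This step needs no assumption on the cofinality of $|C|$, and $C$ need not be a $\pi$-base. In Section~4 we show that a discrete set which nevertheless accumulates at this point must contain a point of character at most $|C|$. Section~5 contains the main theorem and its consequences.

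We do not decide Simon's conjecture itself in ZFC. We do prove it for all spaces without points of character less than $\cont$, and for all spaces when $\mathfrak u=\cont$ or $\irr=\cont$.

\section{Background}

\subsection{Notation}
All spaces are Tychonoff. A space is \emph{crowded} if it is non-empty and has no isolated points. It is \emph{nowhere $\mathcal P$} if no non-empty open subset has the property $\mathcal P$. A \emph{local $\pi$-base} at $x$ is a family of non-empty open sets such that every neighbourhood of $x$ contains one of them. We write $\chi(x)$, $\pi\chi(x)$ and $\pi w(X)$ for character, $\pi$-character and $\pi$-weight, and put
\[
r(X)=\min\{\pi\chi(x)\mid x\in X\}.
\]
If $X$ is crowded, then $\omega\le r(X)\le\pi w(X)$ and every discrete subset of $X$ is nowhere dense.

The cardinal $\mathfrak u$ is the least size of a base of a free ultrafilter on $\omega$, and $\mathfrak d$ and $\mathfrak r$ are the dominating and reaping numbers \cite{B10}. A crowded space is \emph{irresolvable} if it has no two disjoint dense subsets, and $\irr$ is the least $\pi$-weight of a countable irresolvable space.

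\subsection{Extremally disconnected spaces}
Let $X$ be compact and extremally disconnected. Its clopen sets form a complete Boolean algebra $\CO(X)$, in which $\bigvee A=\overline{\bigcup A}$. If $X$ is infinite, the size of this algebra is the weight of $X$. We shall use freely two consequences of the law $b\cap\bigvee A=\bigvee_{a\in A}(b\cap a)$. If the clopen sets $a_i$ are pairwise disjoint and $b_i\subseteq a_i$ are clopen, then
\begin{equation}\label{joins}
a_j\cap\bigvee_i b_i=b_j
\qquad\text{and}\qquad
\bigvee_{i\in I}a_i\cap\bigvee_{i\in J}a_i=\bigvee_{i\in I\cap J}a_i .
\end{equation}
Subalgebras of $\CO(X)$ are not assumed to be complete, and all joins are computed in $\CO(X)$. For a subalgebra $C$ we put $C^+=C\setminus\{\emptyset\}$.

The points of a countable discrete subset of $X$ have pairwise disjoint clopen neighbourhoods: take a clopen set isolating each point from the others, and subtract the earlier ones.

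\subsection{$F$-spaces}
A compact space is an \emph{$F$-space} if disjoint cozero sets have disjoint closures. Extremally disconnected compact spaces are $F$-spaces, and so are closed subspaces of compact $F$-spaces. In a compact $F$-space the closure of a cozero set $Y$ is $\beta Y$, and every infinite compact $F$-space contains a copy of $\beta\omega$; see \cite[Chapter~14]{GJ60}. We also need Pospí\v{s}il's theorem that $\beta\omega$ has a point of character $\cont$ \cite{P39}, and the following result.

\begin{theorem}[van Mill \cite{vM82}]\label{vanMill}
Let $Y$ be a non-pseudocompact space which is nowhere ccc or nowhere of weight at most $\cont$. Then $\beta Y\setminus Y$ contains a weak $P$-point of $\beta Y$.
\end{theorem}

\section{Splitting a subalgebra}

Throughout Sections 2--4, $X$ is a crowded extremally disconnected compact space.

\begin{definition}
Let $C$ be a subalgebra of $\CO(X)$, let $c\in C^+$ and let $S\subseteq X$.
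\begin{enumerate}[\rm(1)]
\item $S$ is \emph{$C$-dense in $c$} if it meets every member of $C^+$ contained in $c$.
\item $S$ is \emph{$C$-small} if it is $C$-dense in no member of $C^+$.
\item A clopen set $b$ \emph{splits $C$ below $c$} if both $b$ and $X\setminus b$ are $C$-dense in $c$. If there is such a $b$, we say that $C$ is \emph{split below $c$}.
\end{enumerate}
In (1) and (3) the reference to $c$ is omitted when $c=X$.
\end{definition}

Thus $S$ is $C$-small exactly when its image in the Stone space of $C$ is nowhere dense. The next proposition is a form of the relation between reaping and $\pi$-character studied in \cite{BS91}. We include its short proof.

\begin{proposition}\label{split}
The following are equivalent for a subalgebra $C$ of $\CO(X)$.
\begin{enumerate}[\rm(1)]
\item $C^+$ is a local $\pi$-base at no point of $X$.
\item Every member of $C^+$ contains some $c\in C^+$ below which $C$ is split.
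\item $C$ is split.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\implies$(2): By compactness, $X$ is covered by clopen sets $b_1,\dots,b_n$, none of which contains a member of $C^+$. Hence each $X\setminus b_i$ is $C$-dense. Let $e\in C^+$. Some $b_i$ is $C$-dense in some $c\in C^+$ with $c\subseteq e$, since otherwise we could shrink $e$ in $n$ steps to a member of $C^+$ missing every $b_i$. This $b_i$ splits $C$ below $c$.

(2)$\implies$(3): Let $A$ be a maximal disjoint family of sets $c\in C^+$ below which $C$ is split, say by $b_c$. Put $b=\bigvee_{c\in A}(c\cap b_c)$, so that $b\cap c=b_c\cap c$ for $c\in A$. By (2) and maximality, each $e\in C^+$ meets some $c\in A$. Then $e\cap c$ meets both $b$ and $X\setminus b$.

(3)$\implies$(1): If $b$ splits $C$, then neither $b$ nor $X\setminus b$ contains a member of $C^+$.
\end{proof}

For an ordinal $\alpha$, let $\Sigma_\alpha$ be the set of all finite sets of finite binary strings of length at most $\alpha$. It has at least two elements, it is countable, and it is finite if $\alpha<\omega$.

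\begin{definition}\label{layered}
A subalgebra $C$ of $\CO(X)$ is \emph{layered} if it is the union of an increasing chain $(C_\alpha)_{\alpha<\theta}$ of subalgebras, with $\theta$ a limit ordinal, such that:
\begin{enumerate}[\rm(1)]
\item $C_\alpha$ is finite for $\alpha<\omega$;
\item for each $\alpha<\theta$ there are pairwise disjoint $C_\alpha$-dense sets $d^\alpha_s\in C_{\alpha+1}$, indexed by $s\in\Sigma_\alpha$.
\end{enumerate}
\end{definition}

By (2), a layered subalgebra is atomless.

\begin{lemma}\label{hull}
Every family of at most $r(X)$ clopen sets is contained in a layered subalgebra of size at most $r(X)$.
\end{lemma}

\begin{proof}
Let $r=r(X)$ and let $\{b_\alpha\mid\alpha<r\}\subseteq\CO(X)$ include the given family. We define $C_\alpha$ for $\alpha<r$ so that it is finite for finite $\alpha$ and has size at most $|\alpha|$ otherwise. Start with $C_0=\{\emptyset,X\}$ and take unions at limit ordinals.

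Given $C_\alpha$, choose successively for $k<|\Sigma_\alpha|$ a clopen set $e_k$ that splits the algebra generated by $C_\alpha\cup\{e_j\mid j<k\}$. This is possible by Proposition~\ref{split}, because that algebra has size less than $r$. For $c\in C_\alpha^+$, induction on $k$ shows that $c\setminus\bigcup_{j<k}e_j$ is non-empty, and therefore meets $e_k$. So the pairwise disjoint sets $e_k\setminus\bigcup_{j<k}e_j$ are $C_\alpha$-dense. Reindex them as $d^\alpha_s$, $s\in\Sigma_\alpha$, and let $C_{\alpha+1}$ be generated by these sets, $C_\alpha$ and $b_\alpha$.
\end{proof}

\section{Points that avoid small sets}

We now find points that avoid all countable $C$-small sets. The plan is the one familiar from the construction of remote points and weak $P$-points \cite{CS80,vD81,D82,vM82}. One first produces $m$-linked families of clopen sets for every $m$, and then combines them into a suitable ultrafilter. The first step is carried out by the following proposition.

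\begin{proposition}\label{linked}
Suppose that $X$ is ccc. Let $C$ be a layered subalgebra, $c\in C^+$ and $1\le m<\omega$. To each countable $C$-small set $Q$ one can assign a clopen set $V(Q)\subseteq c\setminus Q$ in such a way that
\[
V(Q_1)\cap\dots\cap V(Q_m)\neq\emptyset
\]
for all countable $C$-small sets $Q_1,\dots,Q_m$.
\end{proposition}

\begin{proof}
Fix $C_\alpha$ and $d^\alpha_s$ as in Definition~\ref{layered}. For $a\in C$, let $h(a)$ be the least $\alpha$ such that both $a$ and $c$ belong to $C_\alpha$.

\smallskip
\emph{Definition of $V(Q)$.} Let $A_Q$ be a maximal disjoint family of members of $C^+$ that miss $Q$. As $Q$ is $C$-small, every member of $C^+$ meets a member of $A_Q$. As $X$ is ccc, there is an injection $n_Q\colon A_Q\to\omega$. For $a\in A_Q$ put
\[
\ell_Q(a)=\min\{n_Q(a),h(a)\}\in\omega .
\]
Since $C_k$ is finite for $k<\omega$, the function $\ell_Q$ is finite-to-one. For $f\in2^\omega$ define
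\[
V_f=\bigvee_{a\in A_Q}\Bigl(a\cap\bigvee\bigl\{d^{h(a)}_s \bigm| s\in\Sigma_{h(a)},\ |s|\le m,\ f\rest\ell_Q(a)\in s\bigr\}\Bigr).
\]

Let $f_0,\dots,f_m$ be distinct and put $W=V_{f_0}\cap\dots\cap V_{f_m}$. For all but finitely many $a\in A_Q$ the $m+1$ strings $f_i\rest\ell_Q(a)$ are distinct. For such an $a$, no $s$ of size at most $m$ contains them all, so $a\cap W=\emptyset$ by \eqref{joins}. Since $W=\bigvee_{a\in A_Q}(a\cap W)$, the set $W$ is covered by finitely many members of $A_Q$, and hence misses $Q$.

Consequently each point of $Q$ lies in at most $m$ of the sets $V_f$. As $Q$ is countable, we can choose $f_Q\in2^\omega$ with $V_{f_Q}\cap Q=\emptyset$. Put $V(Q)=c\cap V_{f_Q}$.

\smallskip
\emph{The intersection property.} Given $Q_1,\dots,Q_m$, write $A_i,\ell_i,f_i$ for $A_{Q_i},\ell_{Q_i},f_{Q_i}$. Consider the pairs $(e,J)$, with $e\in C^+$, $e\subseteq c$ and $J\subseteq\{1,\dots,m\}$, such that:
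\begin{enumerate}[(a)]
\item $e\subseteq V(Q_i)$ for every $i\notin J$;
\item if $i\in J$ and $a\in A_i$ meets $e$, then $e\in C_{h(a)}$.
\end{enumerate}
By the definition of $h$, the pair $(c,\{1,\dots,m\})$ is one of them. We need such a pair with $J=\emptyset$, so it suffices to show that a non-empty $J$ can be made smaller.

Let $\alpha$ be the least value of $h(a)$ over all $i\in J$ and all $a\in A_i$ that meet $e$. Let $I$ be maximal among the subsets of $J$ for which there are $a_i\in A_i$, $i\in I$, with
\[
h(a_i)=\alpha\ \text{ for all } i\in I\qquad\text{and}\qquad e'=e\cap\bigcap_{i\in I}a_i\ne\emptyset ,
\]
and fix such sets $a_i$. Then $I\ne\emptyset$, and $e'\in C_\alpha^+$ by (b). The set
\[
s=\{f_i\rest\ell_i(a_i)\mid i\in I\}
\]
belongs to $\Sigma_\alpha$ and has at most $m$ elements. Since $d^\alpha_s$ is $C_\alpha$-dense, the set $e''=e'\cap d^\alpha_s$ belongs to $C_{\alpha+1}^+$. By construction $e''\subseteq V(Q_i)$ for $i\in I$, so $(e'',J\setminus I)$ satisfies (a).

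For (b), let $i\in J\setminus I$ and let $a\in A_i$ meet $e''$. Then $h(a)\ge\alpha$ by the choice of $\alpha$, and $h(a)\neq\alpha$ by the maximality of $I$. Hence $e''\in C_{\alpha+1}\subseteq C_{h(a)}$, as required.
\end{proof}

The second step is a special case of van Mill's extension \cite{vM82} of Kunen's construction of weak $P$-points \cite{K80}. We reproduce their argument in the form needed here.

\begin{lemma}\label{OK}
Suppose that $X$ has weight at most $\cont$. Let $c_m$, $m<\omega$, be pairwise disjoint non-empty clopen sets and put $Z=\bigvee_m c_m\setminus\bigcup_m c_m$. Let $\mathcal F\subseteq\CO(X)$ be such that each finite intersection of members of $\mathcal F$ meets all but finitely many $c_m$. Then some point of $Z$ lying in every member of $\mathcal F$ is a weak $P$-point of $Z$.
\end{lemma}

\begin{proof}
The set $Z$ is closed and meets every clopen set that meets infinitely many $c_m$. Identify the indices $m$ with the pairs $(k,g)$, where $k<\omega$ and $g\colon2^k\to\mathcal P(2^k)$. For $\xi,\eta\in2^\omega$ and $n<\omega$ put
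\[
E(\xi,\eta,n)=\bigvee\{c_{(k,g)}\mid \eta\rest k\in g(\xi\rest k),\ |g(\xi\rest k)|\le n\}.
\]
If $\eta_0,\dots,\eta_n$ are distinct, then $\bigcap_{i\le n}E(\xi,\eta_i,n)$ is a finite union of sets $c_m$, by \eqref{joins}. Therefore
\begin{equation}\label{few}
\text{for fixed $\xi$ and $n$, a point of $Z$ lies in $E(\xi,\eta,n)$ for at most $n$ values of $\eta$.}
\end{equation}
For $I\subseteq2^\omega$, an \emph{$I$-block} is a set of the form
\[
H=\bigcap_{\xi\in\tau}\ \bigcap_{\eta\in t_\xi}E(\xi,\eta,|t_\xi|),
\]
where $\tau\subseteq I$ is finite, possibly empty, and each $t_\xi\subseteq2^\omega$ is finite and non-empty. A block contains infinitely many $c_m$, since for every large $k$ there is a $g$ with $g(\xi\rest k)=\{\eta\rest k\mid\eta\in t_\xi\}$ for all $\xi\in\tau$.

Call a pair $(\mathcal G,I)$, with $\mathcal G\subseteq\CO(X)$ and $I\subseteq2^\omega$, \emph{good} if $G\cap H\cap Z\ne\emptyset$ for every finite intersection $G$ of members of $\mathcal G$ and every $I$-block $H$. The pair $(\mathcal F,2^\omega)$ is good. A good pair can be extended in two ways.

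(a) Let $b$ be clopen. If $(\mathcal G\cup\{b\},I)$ is good, pass to it. Otherwise $G\cap H\cap Z$ misses $b$ for some $G$ and $H$ as above, with $H$ defined from a finite $\tau\subseteq I$. The intersection of $H$ with an $(I\setminus\tau)$-block is an $I$-block. Hence $(\mathcal G\cup\{X\setminus b\},I\setminus\tau)$ is good, and we pass to this pair.

(b) Let $U_0\supseteq U_1\supseteq\cdots$ be members of $\mathcal G$. Pick $\xi\in I$ and put
\[
W_\eta=\bigvee\{c_{(k,g)}\cap U_{|g(\xi\rest k)|}\mid\eta\rest k\in g(\xi\rest k)\}\qquad(\eta\in2^\omega).
\]
For every $n$ we have
\[
E(\xi,\eta,n)\cap U_n\subseteq W_\eta\subseteq E(\xi,\eta,n)\cup U_{n+1}.
\]
By the first inclusion, $\bigcap_{\eta\in t}W_\eta\supseteq U_{|t|}\cap\bigcap_{\eta\in t}E(\xi,\eta,|t|)$ for finite non-empty $t$. So $(\mathcal G\cup\{W_\eta\mid\eta\in2^\omega\},I\setminus\{\xi\})$ is good, and we pass to it. By the second inclusion and \eqref{few}, each point of $Z\setminus\bigcap_nU_n$ lies in only finitely many $W_\eta$.

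List all clopen sets and all decreasing sequences of clopen sets in order type $\cont$, each one cofinally often. Starting from $(\mathcal F,2^\omega)$, apply (a) to each listed set, and (b) to each listed sequence whose terms already belong to $\mathcal G$. At limit stages take the union of the families $\mathcal G$ and the intersection of the sets $I$; this preserves goodness. Each step removes finitely many elements from $I$, so $I$ is non-empty at every stage before $\cont$.

The final family contains $b$ or $X\setminus b$ for each clopen $b$, and its finite intersections meet $Z$. It is therefore the family of all clopen neighbourhoods of a point $p\in Z$. Let $Q\subseteq Z\setminus\{p\}$ be countable, and choose a decreasing sequence of clopen neighbourhoods $U_n$ of $p$ whose intersection misses $Q$. Since $\cont$ has uncountable cofinality, (b) was applied to this sequence at some stage. One of the resulting neighbourhoods $W_\eta$ of $p$ misses $Q$.
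\end{proof}

\begin{corollary}\label{avoid}
Suppose that $X$ is ccc and has weight at most $\cont$. Let $C$ be a layered subalgebra and $c\in C^+$. Then there is a point $p\in c$ that lies in the closure of no countable $C$-small subset of $X\setminus\{p\}$.
\end{corollary}

\begin{proof}
As $C$ is atomless, there are pairwise disjoint $c_m\in C^+$, $m<\omega$, contained in $c$. Let $V_m$ be the assignment given by Proposition~\ref{linked} for the set $c_m$ and the number $m+1$. For each countable $C$-small set $Q$ put $F_Q=\bigvee_mV_m(Q)$. The intersection of any $n$ of these sets meets $c_m$ for all $m\ge n$. Let $Z$ and $p\in Z\subseteq c$ be given by Lemma~\ref{OK} for the family of all $F_Q$.

Let $Q\subseteq X\setminus\{p\}$ be countable and $C$-small. The neighbourhood $F_Q$ of $p$ is contained in $Z\cup\bigcup_mc_m$, and $F_Q\cap c_m=V_m(Q)$ misses $Q$. Thus $F_Q\cap Q\subseteq Z$. Since $p$ is a weak $P$-point of $Z$, we get $p\notin\overline Q$.
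\end{proof}

\section{Discrete sets and points of small character}

It remains to deal with the discrete sets that are not $C$-small. Instead of avoiding them, we choose $C$ so that they are forced to contain points of small character.

\begin{lemma}\label{character}
Let $C$ be an atomless subalgebra of $\CO(X)$ which is not split below $c\in C^+$. Let $D\subseteq c$ be countable, discrete and $C$-dense in $c$. Then:
\begin{enumerate}[\rm(1)]
\item some $x\in D$ has $\chi(x)\le|C|$;
\item $\irr\le|C|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose pairwise disjoint clopen neighbourhoods $a_x$ of the points $x\in D$. Let $\varphi$ be the map from $X$ onto the Stone space of $C$ given by $\varphi(x)=\{e\in C\mid x\in e\}$.

(1) Suppose that for every $x\in D$ there is a point $x'\in a_x\setminus\{x\}$ with $\varphi(x')=\varphi(x)$. Choose a clopen $b_x\subseteq a_x$ that contains $x$ but not $x'$, and put $b=\bigvee_{x\in D}b_x$. By \eqref{joins}, $b$ contains every $x$ and no $x'$. Each member of $C^+$ below $c$ contains some $x\in D$, and with it $x'$. So $b$ splits $C$ below $c$, a contradiction.

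Hence for some $x\in D$ we have $\bigcap\{a_x\cap e\mid e\in\varphi(x)\}=\{x\}$. These sets are clopen and closed under finite intersections, so by compactness they form a neighbourhood base at $x$.

(2) The countable space $T=\varphi[D]$ has weight at most $|C|$ and is dense in the clopen set $\varphi[c]$. It is crowded because $C$ is atomless. If $T$ had disjoint dense subsets $T_0$ and $T_1$, then $\bigvee\{a_x\mid x\in D,\ \varphi(x)\in T_0\}$ would split $C$ below $c$. So $T$ is irresolvable.
\end{proof}

We also need two elementary facts about characters.

\begin{lemma}\label{facts}
Let $p\in X$.
\begin{enumerate}[\rm(1)]
\item If $p$ lies in the closure of a countable discrete set $D$, then $\chi(x)\le\chi(p)$ for some $x\in D$. In particular, if $\chi(p)<\cont$ then $p$ is nearly untouchable.
\item If $X$ is ccc, then $\mathfrak u\le\chi(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
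Let $\mathcal O$ be a base of clopen neighbourhoods of $p$ of size $\chi(p)$.

(1) Choose pairwise disjoint clopen neighbourhoods $a_x$ of the points $x\in D$. Suppose that for no $x\in D$ is $\{O\cap a_x\mid x\in O\in\mathcal O\}$ a base at $x$. Then each $x\in D$ has a clopen neighbourhood $b_x\subseteq a_x$ that contains no member of this family. The clopen set $\bigvee_xb_x$ contains $\overline D$, so it contains some $O\in\mathcal O$. Pick $x\in O\cap D$. Then $O\cap a_x\subseteq b_x$ by \eqref{joins}, a contradiction.

(2) A maximal disjoint family of non-empty clopen sets missing $p$ is countable and has dense union. It is infinite, since its union is not closed. Enumerate it as $(a_n)_{n<\omega}$. Then $\mathcal U=\{M\subseteq\omega\mid p\in\bigvee_{n\in M}a_n\}$ is a free ultrafilter. For $O\in\mathcal O$, the set $M_O=\{n\mid O\cap a_n\ne\emptyset\}$ belongs to $\mathcal U$, and $O\subseteq\bigvee_{n\in M}a_n$ implies $M_O\subseteq M$. So the sets $M_O$ form a base of $\mathcal U$.
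\end{proof}

\begin{theorem}\label{ccc}
Let $X$ be a crowded extremally disconnected compact ccc space of weight at most $\cont$ that has no discretely untouchable point. Then $X$ has a point of character $r(X)$, and
\[
\max\{\mathfrak u,\irr\}\le r(X)<\pi w(X).
\]
\end{theorem}

\begin{proof}
Suppose first that $r(X)=\pi w(X)$. By Lemma~\ref{hull}, some layered subalgebra $C$ contains a $\pi$-base of $X$. Every discrete set is nowhere dense and hence $C$-small, so Corollary~\ref{avoid} gives a discretely untouchable point. Therefore $r(X)<\pi w(X)$.

Now use Lemma~\ref{hull} to find a layered subalgebra $C$ of size at most $r(X)$ that contains a local $\pi$-base at some point. By Proposition~\ref{split}, there is a $c_0\in C^+$ such that $C$ is split below no member of $C^+$ contained in $c_0$. Let $p\in c_0$ be given by Corollary~\ref{avoid}.

By hypothesis, $p\in\overline D$ for some countable discrete $D\subseteq X\setminus\{p\}$, and we may assume that $D\subseteq c_0$. By the choice of $p$, the set $D$ is not $C$-small. So it is $C$-dense in some $c\in C^+$. Since $c\setminus c_0$ belongs to $C$ and misses $D$, we have $c\subseteq c_0$. Thus $C$ is not split below $c$.

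Lemma~\ref{character}, applied to $D\cap c$, now gives $\irr\le r(X)$ and a point $x$ with $\chi(x)\le r(X)$. As $r(X)\le\pi\chi(x)\le\chi(x)$, we have $\chi(x)=r(X)$. Finally, $\mathfrak u\le r(X)$ by Lemma~\ref{facts}\,(2).
\end{proof}

The case $r(X)=\pi w(X)$, treated in the first paragraph of the proof, belongs to the approach of Balcar and Simon \cite{BS91}, and we claim no novelty for it. The point of the theorem is what happens in the other case.

\section{Witnesses of nonhomogeneity}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $U$ be a non-empty open subset of a compact $F$-space $X$. Then at least one of the following holds.
\begin{enumerate}[\rm(1)]
\item $U$ contains a discretely untouchable point of $X$.
\item $U$ contains a nearly untouchable point $x$ of $X$ such that
\[
\max\{\mathfrak u,\irr\}\le\pi\chi(x)=\chi(x)<\min\{\cont,\pi w(U)\}.
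\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that (1) fails. Isolated points are discretely untouchable, so $U$ is crowded.

Suppose that some non-empty open $U'\subseteq U$ is nowhere ccc or nowhere of weight at most $\cont$. Let $Y$ be the union of an infinite sequence of pairwise disjoint non-empty cozero sets, chosen so that $\overline Y\subseteq U'$. Then $Y$ is a cozero set, so $\overline Y=\beta Y$. Being $\sigma$-compact and not compact, $Y$ is not pseudocompact. By Theorem~\ref{vanMill}, $\overline Y$ has a weak $P$-point $p$. A countable subset of $X\setminus\overline Y$ is contained in a cozero set disjoint from $Y$, so its closure misses $\overline Y$. Hence $p\in U$ is a weak $P$-point of $X$, contrary to our assumption.

Shrinking $U$ twice, we therefore obtain a non-empty open $W\subseteq U$ which is ccc and has weight at most $\cont$. Let $G$ be open with $\overline G\subseteq W$. By the ccc, $G$ and $W\setminus\overline G$ contain dense cozero sets of $X$, so their closures are disjoint. These two closures cover $W$, and it follows that $\overline G$ is open. Consequently $W$ contains a non-empty clopen subset $K$ of $X$, and $K$ is extremally disconnected.

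The space $K$ is crowded, ccc and of weight at most $\cont$. Since it is clopen, the character and $\pi$-character of its points are the same in $K$ as in $X$, and so are both notions of untouchability. In particular $K$ has no discretely untouchable point. By Theorem~\ref{ccc}, there is an $x\in K$ with
\[
\max\{\mathfrak u,\irr\}\le\pi\chi(x)=\chi(x)=r(K)<\pi w(K)\le\min\{\cont,\pi w(U)\}.
\]
By Lemma~\ref{facts}\,(1), $x$ is nearly untouchable.
\end{proof}

This provides the witness asked for in the Introduction.

\begin{corollary}\label{witness}
Let $X$ be an infinite compact $F$-space. The nearly untouchable points form a dense proper subset of $X$, so $X$ is not homogeneous. If $X$ is crowded, the remaining points are dense as well.
\end{corollary}

\begin{proof}
Discretely untouchable points are nearly untouchable, so density follows from Theorem~\ref{main}.

Let $F$ be any infinite closed subset of $X$, and fix a copy of $\beta\omega$ in $F$. Partition $\omega$ into infinitely many infinite sets, and choose in the closure of each a point of character $\cont$ in $\beta\omega$. These points have character at least $\cont$ in $X$ and form a countably infinite discrete set. Any accumulation point of this set lies in $F$ and is not nearly untouchable. Taking $F=X$ gives the first assertion. If $X$ is crowded, then every non-empty open set contains such an $F$.
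\end{proof}

The theorem also settles the following cases of Simon's conjecture.

\begin{corollary}\label{simon}
The discretely untouchable points are dense in a compact $F$-space $X$ under each of the following hypotheses:
\begin{enumerate}[\rm(1)]
\item every point of $X$ has character at least $\min\{\cont,\pi w(X)\}$;
\item $\mathfrak u=\cont$;
\item $\irr=\cont$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each hypothesis excludes alternative (2) of Theorem~\ref{main}.
\end{proof}

\begin{remarks}
(1) Since $\mathfrak d\le\irr$ \cite{CHM14}, Corollary~\ref{simon}\,(3) includes the existence of discretely untouchable points under $\mathfrak d=\cont$. The points constructed in \cite{St15} under that hypothesis have the stronger property of avoiding all countable nowhere dense sets. The hypothesis $\mathfrak u=\cont$ holds, for instance, in the random model, where $\mathfrak d<\cont$ \cite{B10}, and in the model of $\mathfrak r<\mathfrak u$ of Goldstern and Shelah \cite{GS90}.

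(2) We do not know whether alternative (1) of Theorem~\ref{main} always holds in ZFC. A compact $F$-space without discretely untouchable points can exist only if $\max\{\mathfrak u,\irr\}<\cont$, and it must have a dense set of points $x$ with $\pi\chi(x)=\chi(x)<\cont$. Corollary~\ref{witness} does not depend on the answer.
\end{remarks}

\end{document}
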